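# Domains of attraction for a nonlocal diffusive model of electroporation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niethammer, Pohl and Velázquez proved local stability of the power-law self-similar profiles of a nonlocal Fokker–Planck model for electroporation. We treat the same parabolic problem for all nonzero bounded nonnegative data with finite first moment. We determine every possible nonzero self-similar limit and give a necessary and sufficient condition for convergence to each. Power-law profiles attract exactly the data with regularly varying tails. The compactly supported profiles are never limits. Compactly supported data converge to the exponential profile, with a universal logarithmic correction. We also obtain sharp rates for power-law data.

## 1. Introduction

Fix $\beta,\mu>0$ and consider
$$
\begin{gathered}
\partial_tf=\mathcal Lf:=\partial_x\big(\partial_xf+(1-a(t)x)f\big)\quad(x>0),\qquad f(0,t)=\mu,\qquad f(\cdot,0)=f_0,\\
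a(t)=\frac{\beta}{1+n(t)^2},\qquad n(t)=\int_0^\infty xf(x,t)\,dx .
\end{gathered}\tag{1.1}
$$
Throughout we assume only that
$$0\le f_0\in L^\infty(0,\infty),\qquad 0<\int_0^\infty xf_0\,dx<\infty .$$

Put $F(y,t)=t^{3/2}f(ty,t)$. The asymptotic self-similar profiles, computed in [1], are indexed by $\gamma<1/2$. For $\gamma<0$ they have compact support. For $0\le\gamma<1/2$ they are
$$F_\gamma(y)=\frac{1-2\gamma}{4}N_\gamma(1+\gamma y)^{-\theta},\qquad \theta=1+\frac1{2\gamma},\qquad N_\gamma=\int_0^\infty yF_\gamma\,dy=\sqrt{\frac\beta{1-\gamma}},$$
with $F_0(y)=\frac14\sqrt\beta\,e^{-y/2}$.

### 1.1 What was known

The best result known to me for (1.1) is the local theorem of Niethammer, Pohl and Velázquez [1, Theorem 1.3]. It concerns $\gamma\in(0,1/2)$ and solutions that are small perturbations of $F_\gamma$ at a sufficiently large time. Apart from an exponentially decaying boundary term, the perturbation must be $O(y^{-\theta-\varepsilon})$ and have a small weighted second derivative. The conclusions are a rate $O(t^{-\varepsilon\gamma})$ for $n(t)/\sqrt t\to N_\gamma$, and
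$$f(x,t)=(1+o(1))\big[\mu e^{-x}+t^{-3/2}F_\gamma(x/t)\big]\quad\text{uniformly on }0\le x\le Lt,\text{ for every }L>0.\tag{P}$$
The authors note that global results seem difficult, since there is no Lyapunov functional, conserved moment or direct comparison principle.

In [2] the same authors study the transport equation obtained by dropping the diffusion. They prove convergence to the power-law or exponential profile with the same tail behaviour as the data. I have seen only excerpts of [2], and I claim nothing new about the transport equation.

For related coarsening models, selection by the tail goes back to Carr and Penrose [3] and to Niethammer and Pego [4], who identified the role of regular variation. Conlon and Dabkowski [6], building on [5], proved that diffusion selects the exponential profile for compactly supported data in the diffusive Carr–Penrose model. That model has a conserved first moment, a monotone coefficient and zero boundary value. None of these is available for (1.1).

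### 1.2 New results

Define
$$b(t)=e^{-\int_0^ta},\qquad m(t)=\int_0^tb,\qquad \sigma(t)=\int_0^tb^2,\qquad \Sigma=\sigma(\infty)\in(0,\infty].$$
Extend $f_0$ by zero to $\mathbb R$, let $G_s(z)=(4\pi s)^{-1/2}e^{-z^2/4s}$, and set
$$W_0(z)=\int_z^\infty f_0,\quad H_0(z)=\int_z^\infty W_0,\qquad U_s=G_s*f_0,\quad W_s=G_s*W_0,\quad H_s=G_s*H_0 .$$

We write $g\in RV_\alpha$ if $g(\lambda z)/g(z)\to\lambda^\alpha$ as $z\to\infty$, for all $\lambda>0$. A positive function $W$ decreasing to $0$ is *of Gumbel type* if, for some positive function $\rho$, we have $W(z+y\rho(z))/W(z)\to e^{-y}$ as $z\to\infty$, for all $y\in\mathbb R$.

**Theorem 1 (classification).**

(a) If $F(\cdot,t)$ has a nonzero limit in $\mathcal D'(0,\infty)$ as $t\to\infty$, then the limit is $F_\gamma$ for some $\gamma\in[0,1/2)$.

(b) For $\gamma\in[0,1/2)$ the following are equivalent.

- (i) $F(\cdot,t)\to F_\gamma$ in $\mathcal D'(0,\infty)$.
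- (ii) $n(t)/\sqrt t\to N_\gamma$.
- (iii) If $\gamma>0$: $W_0\in RV_{-1/(2\gamma)}$. If $\gamma=0$: $\Sigma<\infty$ and $W_\Sigma$ is of Gumbel type.

(c) Under these conditions $\Sigma<\infty$, and (P) holds if and only if
$$\lim_{z\to\infty}\frac{U_\Sigma(z)H_\Sigma(z)}{W_\Sigma(z)^2}=\frac1{1-2\gamma}.\tag{1.2}$$

**Theorem 2 (explicit data).** For all $\beta,\mu>0$, statements (i), (ii) and (P) hold in each of the following cases.

(a) $\gamma\in(0,1/2)$ and $f_0\in RV_{-\theta}$.

(b) $\gamma=0$ and $x^{-2}\log W_0(x)\to-\ell$ with $\ell\in(0,\infty]$. This includes all compactly supported data.

(c) $\gamma=0$ and $f_0\sim e^{-\psi}$ at infinity, where $\psi\in C^2$, $\psi'>0$, $\psi''/\psi'^2\to0$ and $\liminf\psi''\ge0$. This includes $f_0\sim Cx^\alpha e^{-cx^r}$ for every $r>0$, and in particular the zero-voltage equilibrium $\mu e^{-x}$.

**Theorem 3 (rates).**

(a) If $f_0$ has compact support, then
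$$n(t)=\sqrt{\beta t}\,\Big(1-\frac{1+o(1)}{4\log t}\Big).$$

(b) Let $\gamma\in(0,1/2)$ and $f_0(x)=c_*(x+x_0)^{-\theta}(1+O(x^{-\varepsilon}))$ as $x\to\infty$, with $c_*,\varepsilon>0$ and $x_0\in\mathbb R$. Then $m(t)\sim ct^\gamma$ for some $c>0$, and
$$n(t)/\sqrt t=N_\gamma+O\big(t^{-\min\{\varepsilon\gamma,\,2\gamma,\,1/2\}}\big).$$
The exponents $2\gamma$ and $1/2$ are sharp:
$$n(t)=N_\gamma\sqrt t\,\Big(1+\frac{\Sigma+o(1)}{2(1-3\gamma)\,m(t)^2}\Big)\qquad\text{if }\gamma<\tfrac14,\ \varepsilon>2,\tag{1.3}$$
$$n(t)=N_\gamma\sqrt t+\mu+o(1)\qquad\text{if }\gamma>\tfrac14,\ \varepsilon>\tfrac1{2\gamma}.\tag{1.4}$$

The criterion for $\gamma=0$ in Theorem 1 involves the number $\Sigma$, which depends on the solution. No criterion in terms of $f_0$ alone is possible.

**Theorem 4.** There is a datum $f_0$ such that, for every $\mu>0$, $F(\cdot,t)\to F_0$ in $\mathcal D'(0,\infty)$ if $\beta$ is large enough, while $F(\cdot,t)$ has no nonzero limit if $\beta\le1/4$.

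**Comparison with [1].** Every nonnegative datum allowed in [1, Theorem 1.3] satisfies the hypotheses of Theorems 2(a) and 3(b). Thus smallness, the derivative bound and the large initial time are all unnecessary for convergence. Our estimates are asymptotic, with constants that depend on the datum.

The rate $t^{-\varepsilon\gamma}$ is stated in [1] for all $\varepsilon\le1/(2\gamma)$. Its proof applies Lemma 3.2 there with $\lambda=\frac32+\varepsilon\gamma<\frac32+2\gamma$, which requires $\varepsilon<2$. Formula (1.3) shows that the stated rate fails for $\varepsilon>2$.

**Method.** We first prove that $n(t)$ always grows at least like a power of $t$. We then show that, outside a boundary layer, pores emitted by the boundary are negligible compared with those already present. This reduces (1.1) to a scalar ODE, in the spirit of [3]. Comparing the half-line kernel with the Gaussian whole-line kernel is an idea used in [5, 6].

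Constants $c,C>0$ may depend on $\beta,\mu,f_0$. When their argument is omitted, $a,b,m,n,\sigma$ are evaluated at $t$.

## 2. Preliminaries

### 2.1 The linear problem and well-posedness

Let $a:[0,\infty)\to[0,\beta]$ be continuous. The substitution $f(x,t)=b\,u(bx+m,\sigma)$ turns $\partial_tf=\mathcal Lf$ into the heat equation $u_\sigma=u_{zz}$ to the right of a $C^2$ curve. Hence the linear problem has a unique bounded solution, and the comparison principle and Duhamel's formula apply. We will use
$$\mathcal Le^{-\lambda x}=\big(\lambda(\lambda-1+ax)-a\big)e^{-\lambda x}.\tag{2.1}$$
Positive constants are supersolutions, so $0\le f\le K:=\max\{\mu,\|f_0\|_\infty\}$. Testing with cut-offs of $x$ shows that $n$ is finite and
$$n'=\mu-\int_0^\infty f\,dx+an.\tag{2.2}$$
The function $w=\int_x^\infty f$ satisfies $n=\int_0^\infty w$ and
$$w_t=w_{xx}+(1-ax)w_x,\qquad w_x(0,t)=-\mu.\tag{2.3}$$

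For two coefficients $a_1,a_2$, the difference $D=w_1-w_2$ solves
$$D_t=D_{xx}+(1-a_1x)D_x+(a_1-a_2)xf_2,\qquad D_x(0,t)=0.$$
Thus $\frac d{dt}\|D\|_1\le\beta\|D\|_1+|a_1-a_2|n_2$. On bounded time intervals this gives $|n_1-n_2|(t)\le C\int_0^t|a_1-a_2|$. Picard iteration for $a\mapsto\beta/(1+n^2)$ therefore yields a unique global solution of (1.1).

### 2.2 Kernels

Let $dX=(aX-1)\,dt+\sqrt2\,dB$. Then $d(bX+m)=\sqrt2\,b\,dB$, so $X$ has transition density
$$p(\xi,r;x,t)=b(t)\,G_{\sigma(t)-\sigma(r)}\big(b(t)x+m(t)-b(r)\xi-m(r)\big).\tag{2.4}$$
The density of $X$ killed at $0$ is $k=p\,\Pi$, where $\Pi>0$ is the probability that the corresponding Brownian bridge stays above the boundary curve. A bridge is the linear interpolation of its endpoints plus a fixed centred bridge. Hence
$$\Pi(\xi,r;x,t)\text{ is nondecreasing in }\xi\text{ and in }x.\tag{2.5}$$

Set
$$\phi(\xi)=\phi(\xi;r,t)=\int_0^\infty x\,k(\xi,r;x,t)\,dx.$$
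Paths driven by the same noise stay ordered, so $\phi$ is nondecreasing. If $\tau$ is the killing time, optional stopping gives $b(t)\phi(\xi)=b(r)\xi-\mathbb E\int_r^{t\wedge\tau}b$. Therefore
$$b(r)\xi-(m(t)-m(r))\le b(t)\phi(\xi)\le b(r)\xi.\tag{2.6}$$
Since the boundary value is nonnegative,
$$n(t)\ge\int_0^\infty\phi(\xi;r,t)f(\xi,r)\,d\xi\qquad(0\le r<t).\tag{2.7}$$

### 2.3 Tails

We use the following standard facts [7, Chapter 1].

- If $g\in RV_\alpha$, the defining limit is locally uniform in $\lambda$, and $g(z)=z^{\alpha+o(1)}$.
- Indices multiply under composition with a function tending to infinity. The inverse of an increasing function of index $\alpha>0$ has index $1/\alpha$.
- (Karamata.) If $g\in RV_\alpha$, then $\int^zg\sim zg(z)/(\alpha+1)$ for $\alpha>-1$, and $\int_z^\infty g\sim zg(z)/|\alpha+1|$ for $\alpha<-1$.
- (Monotone density.) If $g$ is monotone and $\int_z^\infty g\in RV_{\alpha+1}$ with $\alpha<-1$, then $g\in RV_\alpha$.

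Let $\mathcal V$ be the class of functions $g\sim e^{-\Psi}$ at $+\infty$, where $\Psi'=1/\rho$ and $\rho>0$ is locally absolutely continuous with $\rho'\to0$. By the theorem of von Mises and Balkema–de Haan [8], a positive function decreasing to $0$ is of Gumbel type if and only if it lies in $\mathcal V$.

Let $g\in\mathcal V$. Since $\rho=o(z)$, $g$ decays faster than every power. Integrating $(\rho^je^{\lambda\Psi})'=(\lambda+j\rho')\rho^{j-1}e^{\lambda\Psi}$ gives
$$\int_z^\infty g\sim\rho g,\quad \int_z^\infty\!\!\int_y^\infty g\sim\rho^2g,\quad \int^zg^{-2}\sim\tfrac12\rho g^{-2},\quad \int^z\!\!\int^y g^{-2}\sim\tfrac14\rho^2g^{-2}.\tag{2.8}$$
Also $\int_z^\infty g\in\mathcal V$, because $\rho_1=e^{\Psi}\int_z^\infty e^{-\Psi}$ satisfies $\rho_1'=\rho_1/\rho-1\to0$.

Finally, $H_s'=-W_s$ and $\partial_sH_s=H_s''=U_s\in[0,K]$. So, if $\Sigma<\infty$,
$$0\le H_\Sigma-H_\sigma\le K(\Sigma-\sigma).\tag{2.9}$$
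The function $H_0$ is convex, nonincreasing and Lipschitz. Jensen's inequality and the Gaussian tail bound give, for $\epsilon\in(0,1)$ and $0<s\le z$,
$$H_0(z)\le H_s(z)\le H_0((1-\epsilon)z)+C_\epsilon e^{-c_\epsilon z}.\tag{2.10}$$

## 3. Bounds valid for every solution

Fix $\delta=1/16$. We use the elementary inequality
$$\int_0^\infty g\le\Big(2\|g\|_\infty\int_0^\infty xg\Big)^{1/2}\qquad(g\ge0).\tag{3.1}$$

**Proposition 5.** For $0\le r\le t$,
$$n(t)^2\le n(r)^2+2\beta(t-r)+C,\qquad \frac1{a(t)}\le\frac1{a(r)}+2(t-r)+C.\tag{3.2}$$
Moreover $m(t)\to\infty$, and $n(t)\ge c(1+t)^\delta$ for all $t\ge0$.

*Proof.* **Upper bound.** By (2.3), $w_t\ge w_{xx}+w_x$. The function
$$\mu e^{-x}-\mu(1+x/2)e^{-x/2-t/4}$$
solves the corresponding equation, has the same Neumann datum as $w$, and is nonpositive at $t=0$. Hence $\int f=w(0,t)\ge\mu-\mu e^{-t/4}$. By (2.2), $n'\le an+\mu e^{-t/4}\le C$. Consequently
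$$(n^2)'\le2\beta+C(1+t)e^{-t/4},$$
which gives (3.2).

**Divergence of $m$.** Suppose $m(\infty)<\infty$. Since $f(\cdot,1)>0$ everywhere, (2.6) and (2.7) give, for $t>1$,
$$b(t)n(t)\ge\int_0^\infty(b(1)\xi-m(\infty))_+f(\xi,1)\,d\xi>0.$$
Then $b\ge ct^{-1/2}$ by (3.2), a contradiction.

It follows that $\limsup n^2/t\ge\beta$. Otherwise $a\ge(1+\epsilon)/t$ for some $\epsilon>0$ and all large $t$, and $b$ would be integrable.

**Lower bound.** Choose a large $t_1$ with $n(t_1)^2\ge\beta t_1/2$. By (3.2), $n(r)^2\ge\beta t_1/4>r^{2\delta}$ on $[0.9t_1,t_1]$. Suppose there is a first time $t>t_1$ with $n(t)=t^\delta$. Then $n'(t)\le\delta t^{\delta-1}$. With $s=0.9t$, we have $a\le\bar a:=\beta s^{-1/8}$ on $[s,t]$.

Let $\lambda=1-\bar a^{3/4}$. If $t_1$ is large, (2.1) gives on $[s,t]$
$$\mathcal Le^{-\lambda x}\le\lambda(\bar ax-\bar a^{3/4})_+e^{-\lambda x}\le\bar a\exp(-\lambda\bar a^{-1/4})\le t^{-2}.$$
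By comparison, for $s<r\le t$,
$$f(x,r)\le\mu e^{-\lambda x}+\mu t^{-2}(r-s)+\int_0^\infty p(\xi,s;x,r)f(\xi,s)\,d\xi .$$
We have $p(\xi,s;x,t)\le(4\pi(t-s))^{-1/2}$. Also $\|f(s)\|_1\le Ct^{1/4}$ by (3.1) and (3.2). Thus $f(x,t)\le\mu e^{-\lambda x}+Ct^{-1/4}$. Applying (3.1) to $(f-\mu e^{-\lambda x})_+$ gives
$$\int_0^\infty f(x,t)\,dx\le\frac\mu\lambda+Ct^{-1/8}n(t)^{1/2}\le\mu+Ct^{-3/32}.$$
By (2.2),
$$n'(t)\ge\tfrac\beta2t^{-1/16}-Ct^{-3/32},$$
with $C$ independent of $t_1$. For large $t_1$ this exceeds $\delta t^{\delta-1}$, a contradiction. So $n(t)>t^\delta$ for $t\ge t_1$. On $[0,t_1]$, $n$ is positive and continuous. ∎

**Lemma 6.** $\displaystyle\frac1{2\beta}\le\Sigma\le\int_0^\infty x^2f_0\,dx+\frac{(2K+1)^3}\beta$.

*Proof.* The lower bound follows from $b\ge e^{-\beta t}$. For the upper bound let $n_2=\int x^2f$, and assume $n_2(0)<\infty$. Testing with cut-offs of $x^2$ gives $(b^2n_2)'=2b^2(\int f-n)$. By (3.1), $\int f\le K+n/2$. Considering $n\ge2K+1$ and $n<2K+1$ separately, we get
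$$(b^2n_2)'\le b^2(2K-n)\le-b^2+\frac{2(2K+1)^3}\beta\,ab^2.$$
Now integrate, using $\int_0^\infty ab^2\le1/2$. ∎

## 4. The influence of the boundary

The whole-line solution with the same coefficient $a$ and the same datum is
$$v(x,t)=b\,U_\sigma(bx+m).$$
It satisfies $0\le v\le Kb$ and $\int_0^\infty xv\,dx=H_\sigma(m)/b$. Put
$$E=f-v,\qquad M(t)=b(t)n(t),\qquad \kappa=\delta/8.$$

**Proposition 7.** For every solution and all large $t$,
$$|E(x,t)|\le Ce^{-x/8}+CJ(x,t),\qquad \int_0^\infty xJ(x,t)\,dx\le Cn\,e^{-cm^\kappa},\tag{4.1}$$
where $J\ge0$ is defined in the proof. In particular $\int x|E|\,dx=o(n)$, and
$$H_\sigma(m)=M\,\big(1+O(n^{-1}+e^{-cm^\kappa})\big).\tag{4.2}$$

*Proof.* **Step 1: parameters.** For $0\le r\le t-t^\delta$ define
$$R=R(r)=c_0(1+r)^{\delta/2},\qquad d=\frac{m(t)-m(r)}{b(r)},\qquad\omega=\frac{b(r)(m(t)-m(r))}{\sigma(t)-\sigma(r)}.$$
Since $b$ decreases, $\omega\ge1$. We fix $c_0$ so small that
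$$\int_R^\infty\xi f(\xi,r)\,d\xi\ge c,\qquad d\ge R.\tag{4.3}$$
The first inequality is possible because the integral is at least $n(r)-KR^2/2$. For the second, Proposition 5 gives $a(s)\le C(1+r)^{-2\delta}$ for $s\ge r$. So $b(s)\ge cb(r)$ on $[r,r+(1+r)^\delta]\subset[r,t]$, and $d\ge c(1+r)^\delta$.

Next we show, with $m=m(t)$, that
$$\omega R\ge c(m^\kappa+r^\kappa).\tag{4.4}$$
For $r\ge m^{1/4}$ this follows from $\omega\ge1$. Let $r\le m^{1/4}$. Then $m(t)-m(r)\ge m/2$. Since $a(s)\ge1/(2s+C)$, we have $b(s)/b(r)\le Cm^{-1/8}$ for $s\ge m^{1/2}$. Hence
$$\frac{\sigma(t)-\sigma(r)}{b(r)}=\int_r^t\frac{b(s)}{b(r)}\,b(s)\,ds\le m^{1/2}+Cm^{7/8}.$$
So $\omega\ge cm^{1/8}$, and (4.4) follows.

**Step 2: a pore near the boundary contributes little.** Let $\eta=c_0/2$. We claim that
$$\phi(\xi;r,t)\le Cn(t)\,e^{-cm^\kappa-cr^\kappa}\qquad(0<\xi\le\eta,\ \ 0\le r\le t-t^\delta).\tag{4.5}$$
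Fix $x>0$ and let $y=b(t)x/b(r)$. As a function of $\xi$, the kernel (2.4) is proportional to $\exp(-\omega(y+d-\xi)^2/4d)$. If $2\xi\le\zeta\le d$, then
$$(y+d-\xi)^2-(y+d-\zeta)^2\ge(\zeta-\xi)(d-\xi)\ge\zeta d/4 .$$
Together with (2.5), this gives $k(\xi,r;x,t)\le e^{-\omega\zeta/16}k(\zeta,r;x,t)$. Hence $\phi(\xi)\le e^{-\omega\zeta/16}\phi(\zeta)$.

Given $\xi'\ge R$, take $\zeta=\min\{\xi',d\}\ge R\ge2\xi$. Then
$$\phi(\zeta)/\zeta\le2\phi(\xi')/\xi'.$$
This is trivial for $\xi'\le d$. It follows from the monotonicity of $\phi$ for $d\le\xi'\le2d$, and from (2.6) for $\xi'\ge2d$. Therefore
$$\xi'\phi(\xi)\le2\zeta e^{-\omega\zeta/16}\phi(\xi')\le Ce^{-\omega R/32}\phi(\xi').$$
Integrate against $f(\xi',r)\,d\xi'$ over $\xi'\ge R$. Then (2.7), (4.3) and (4.4) give (4.5).

**Step 3: comparison.** The function $E$ solves the linear equation with zero initial datum, and $|E(0,t)|\le K$. Take a smooth $\chi\ge0$ on $[0,\infty)$ with $\chi(0)=1$ and support in $[0,\eta]$. Then $|\mathcal L\chi|\le C\mathbf 1_{[0,\eta]}$ uniformly in time. Comparison and Duhamel's formula give
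$$|E(x,t)|\le K\chi(x)+C\int_0^t\!\int_0^\eta k(\xi,r;x,t)\,d\xi\,dr .$$
Define
$$J(x,t)=\int_0^{t-t^\delta}\!\int_0^\eta k(\xi,r;x,t)\,d\xi\,dr.$$
By (4.5), it satisfies the second bound in (4.1).

It remains to treat $h=t-r\le t^\delta$. There $b(r)/b(t)\le e^{Ct^{-\delta}}\le2$. So $p(\xi,r;\cdot,t)$ is a Gaussian with mean at most $2\eta-h$ and variance in $[2h,8h]$. Using $u_+^2/16h\ge u/8-h/16$, we obtain
$$k\le p\le Ch^{-1/2}e^{-(x+h-2\eta)_+^2/16h}\le Ch^{-1/2}e^{-h/16}e^{-x/8}.$$
Integration in $h$ completes the proof. ∎

**Lemma 8 (boundary layer).** Suppose $n/\sqrt t\to N_\gamma$ with $\gamma\in[0,1/2)$. Then for every $L$, uniformly on $0\le x\le Lt$,
$$E(x,t)=(1+o(1))\mu e^{-x}+o(t^{-3/2}).\tag{4.6}$$
If $\gamma>0$, then also $\int_0^\infty xE\,dx\to\mu$.

*Proof.* We have $ta\to1-\gamma$, so $b\in RV_{\gamma-1}$. For $r\le t-t^\delta$ this gives
$$\sigma(t)-\sigma(r)\ge b(r+1)^2\ge c(1+r)^{-3}.$$
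Also $tb(t)\le m$. By (2.4), on $0\le x\le(L+1)t$,
$$\partial_x\log p\ge-C_L/h,\qquad\text{where } h:=t\,m^{-2}(1+r)^{-3}\le t .$$
By (2.5), $k(\xi,r;x',t)\ge c_Lk(\xi,r;x,t)$ for $x\le Lt$ and $x'\in[x,x+h]$. Hence $k(\xi,r;x,t)\le C_Lh^{-2}\phi(\xi;r,t)$. Now (4.5) yields
$$\sup_{x\le Lt}J(x,t)\le C_Lt^{-2}n\,m^4e^{-cm^\kappa}=o(t^{-3/2}).$$
This proves (4.6) for $x\ge x_t:=\log^2t$. It also shows that
$$e_t:=\mu e^{-x_t}+\sup_{t/2\le r\le t}|E(x_t,r)|=o(t^{-3/2}).$$

Consider the rectangle $0\le x\le x_t$, $t/2\le r\le t$, on which $a\le C/t$. Let
$$\epsilon=t^{-1/2},\qquad S(x,r)=2Ke^{(x_t-x)/2-(r-t/2)/8}.$$
By (2.1), for large $t$, $S$ and $e^{-(1-\epsilon)x}$ are supersolutions on the rectangle, and $e^{-(1+\epsilon)x}$ is a subsolution. We have $|E|\le K$ and $\mu-Kb(t/2)\le E(0,r)\le\mu$. So comparison gives
$$(\mu-Kb(t/2))e^{-(1+\epsilon)x}-e_t-S\le E\le\mu e^{-(1-\epsilon)x}+e_t+S .$$
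At $r=t$, $S$ is exponentially small in $t$. Since $\epsilon x_t\to0$, this proves (4.6).

If $\gamma>0$, then $m\in RV_\gamma$, so $\int xJ\,dx\to0$ by (4.1). The last assertion follows from (4.1) and (4.6). ∎

## 5. Proof of Theorem 1

Let $T:[0,\infty)\to[0,\infty)$ be the inverse of $m$. At $z=m(t)$,
$$T'(z)=\frac1b,\qquad T''(z)=\frac a{b^2}=\frac{\beta}{M^2(1+n^{-2})},\qquad ta(t)=\frac{T(z)T''(z)}{T'(z)^2}.\tag{5.1}$$
Note that (ii) is equivalent to $ta\to1-\gamma$.

### (iii) implies (ii)

Let $\gamma>0$. Then $H_0\in RV_{1-1/(2\gamma)}$. Since $\sigma\le m$, (2.10) and (4.2) give $M\sim H_0(m)$. So $T''\sim\beta H_0^{-2}\in RV_{1/\gamma-2}$. By Karamata's theorem, $T'\sim zT''/(1/\gamma-1)$ and $T\sim\gamma zT'$. Hence $TT''/T'^2\to1-\gamma$.

Let $\gamma=0$. Then $H_\Sigma\in\mathcal V$. By (4.2), (2.9) and Proposition 5, for large $t$,
$$m'=b=M/n\le Ct^{-\delta}H_\Sigma(m).$$
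As $H_\Sigma$ decays faster than every power, $(m^j)'$ is bounded for every $j\ge1$. So $m=t^{o(1)}$. Using (2.8),
$$\Sigma-\sigma(t)=\int_t^\infty b\,m'\,ds\le Ct^{-\delta}\int_{m}^\infty H_\Sigma\le Ct^{-\delta}mH_\Sigma(m)=o(H_\Sigma(m)).$$
By (2.9) and (4.2), $M\sim H_\Sigma(m)$. Thus $T''\sim\beta H_\Sigma^{-2}$, and (2.8) gives $TT''/T'^2\to1$.

### (ii) implies (i) and (iii)

Now $b\in RV_{\gamma-1}$ and $M\in RV_{\gamma-1/2}$. Since $\gamma<1/2$, we get $\Sigma<\infty$ and
$$\Sigma-\sigma(t)=t^{2\gamma-1+o(1)}=o(M).\tag{5.2}$$
By (2.9) and (4.2), $H_\Sigma(m)\sim M$. Consider the convex decreasing functions
$$h_t(y)=\frac{H_\Sigma(m+tby)}{b\sqrt t},\qquad y\in\mathbb R .$$
For every $\lambda>0$,
$$y_t:=\frac{m(\lambda t)-m(t)}{tb(t)}\to\int_1^\lambda s^{\gamma-1}ds,\qquad h_t(y_t)\sim\frac{M(\lambda t)}{b(t)\sqrt t}\to N_\gamma\lambda^{\gamma-1/2}.$$
By monotonicity and convexity it follows that, locally uniformly on $\{1+\gamma y>0\}$,
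$$h_t\to h_\infty,\qquad h_t'\to h_\infty',\qquad h_\infty(y)=N_\gamma(1+\gamma y)^{1-1/(2\gamma)}.\tag{5.3}$$
For $\gamma=0$ this means $h_\infty=N_0e^{-y/2}$ on $\mathbb R$. In all cases $h_\infty''=F_\gamma$.

For $y\ge0$, Proposition 7, (2.9) and (5.2) give
$$\int_0^\infty(y'-y)_+F(y',t)\,dy'=\frac{H_\sigma(m+tby)}{b\sqrt t}+o(1)=h_t(y)+o(1),$$
uniformly in $y$. Differentiating twice in the sense of distributions proves (i).

If $\gamma=0$, then
$$\frac{W_\Sigma(m+tby)}{W_\Sigma(m)}=\frac{h_t'(y)}{h_t'(0)}\to e^{-y/2}.$$
So $W_\Sigma$ is of Gumbel type, with $\rho(m(t))=2tb(t)$.

If $\gamma>0$, then $T\in RV_{1/\gamma}$ and $H_\Sigma\sim M\circ T\in RV_{1-1/(2\gamma)}$. By (2.10), $H_0\sim H_\Sigma$. The monotone density theorem gives $W_0\in RV_{-1/(2\gamma)}$. This proves (iii).

### Part (a), and (i) implies (ii)

Suppose $F(\cdot,t)\to F_*\ne0$ in $\mathcal D'(0,\infty)$. Then $F_*$ is a nonnegative measure, with $\int yF_*\le\sqrt{2\beta}$ by (3.2). For $\varphi\in C_c^\infty(0,\infty)$, equation (1.1) gives
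$$t\frac d{dt}\int\varphi F=\int\Big(\frac\varphi2-(1+y)\varphi'+\frac{\varphi''}t\Big)F+ta\int y\varphi'F.\tag{5.4}$$
The nonzero finite measure $yF_*$ is not a multiple of Lebesgue measure. So we can choose $\varphi$ with $\int y\varphi'F_*=1$. Integrate (5.4) with respect to logarithmic time over $[t,\lambda t]$. Since $a\ge0$, there is a number $\alpha$ such that
$$\int_t^{\lambda t}a(s)\,ds\to\alpha\log\lambda\qquad\text{for all }\lambda>1.$$
By (3.2), $\alpha\ge1/2$.

The mean value theorem gives $s_-\in[t/\lambda,t]$ and $s_+\in[t,\lambda t]$ with $s_\pm a(s_\pm)\to\alpha$. By (3.2),
$$\frac1{s_+a(s_+)}-2(\lambda-1)-\frac Ct\le\frac1{ta(t)}\le\frac1{s_-a(s_-)}+2(\lambda-1)+\frac Ct .$$
Letting $t\to\infty$ and then $\lambda\downarrow1$ gives $ta\to\alpha$. Since $m(\infty)=\infty$, we have $\alpha\le1$. Put $\gamma=1-\alpha\in[0,1/2]$.

For every $\varphi$, the right side of (5.4) now converges. Its limit is zero because $\int\varphi F$ converges. Thus
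$$((1+\gamma y)F_*)'+F_*/2=0.$$
If $\gamma=1/2$, then $F_*=c(1+y/2)^{-2}$, which has infinite first moment. So $\gamma<1/2$ and (ii) holds. The previous subsection gives $F_*=F_\gamma$. This proves (a). As the profiles are distinct, it also proves that (i) implies (ii).

### Part (c)

By (5.2), $G_\sigma(u)/G_\Sigma(u)\to1$ uniformly for $|u|\le\log t$. Both kernels have mass $O(t^{-2})$ outside this interval. So $U_\sigma=(1+o(1))U_\Sigma+O(t^{-2})$ uniformly on $\mathbb R$, and
$$t^{3/2}v(ty,t)=(1+o(1))h_t''(y)+o(1).\tag{5.5}$$
Moreover,
$$\frac{h_th_t''}{h_t'^2}(y)=\frac{U_\Sigma H_\Sigma}{W_\Sigma^2}(m+tby),\qquad \frac{h_\infty h_\infty''}{h_\infty'^2}=\frac1{1-2\gamma}.$$
If (1.2) holds, (5.3) gives $h_t''\to F_\gamma$ uniformly on $[0,L]$. Then (P) follows from (5.5) and Lemma 8.

Conversely, (P) at $x=t$, together with (5.5) and Lemma 8, gives $h_t''(1)\to F_\gamma(1)$. This yields (1.2), because $m+tb$ is continuous in $t$ and tends to infinity. ∎

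## 6. Proofs of Theorems 2 and 4

**Lemma 9.** Let $g\ge0$ be bounded on $\mathbb R$, with $g\sim e^{-\psi}$ at $+\infty$. Suppose $\psi\in C^2$, $\psi'>0$, $\psi''/\psi'^2\to0$ and $\liminf\psi''>-1/(4s)$. Then $G_s*g\in\mathcal V$.

*Proof.* We start with a localization fact. Suppose $g_1,g_2=O(e^{C|\xi|})$, $g_2>0$ near $+\infty$, and $g_1=o(g_2)$ at $+\infty$. Then $G_s*g_2>0$ near $+\infty$, and $G_s*g_1=o(G_s*g_2)$. Indeed, for a large fixed $L$, the half-line $\xi\le L$ contributes $O(G_s(z-L))$ to either convolution. The interval $[L+1,L+2]$ contributes at least $cG_s(z-L-1)$ to $G_s*g_2$, which is of larger order.

Modify $\psi$ on a left half-line so that it is $C^2$ on $\mathbb R$, affine near $-\infty$, and satisfies $\psi''\ge-1/(4s)$ everywhere. The functions $\psi'e^{-\psi}$ and $\psi'^2e^{-\psi}$ are eventually decreasing, so the localization fact applies to all functions below. In particular $G_s*g\sim G_s*e^{-\psi}=:e^{-\Psi}$.

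Let $\langle\cdot\rangle$ and $\operatorname{Var}$ refer to the probability density proportional to $e^{-V(\xi)}$, where $V(\xi)=\psi(\xi)+(z-\xi)^2/4s$. Then
$$\Psi'=\langle\psi'\rangle,\qquad\Psi''=\langle\psi''\rangle-\operatorname{Var}\psi'.$$
The Brascamp–Lieb inequality [9, Theorem 4.1] states that $\operatorname{Var}u\le\langle u'^2/V''\rangle$ when $V''>0$. Here $V''\ge\max\{|\psi''|,1/(4s)\}$, so $\operatorname{Var}\psi'\le\langle|\psi''|\rangle$.

By localization, $\Psi'>0$ for large $z$, and $\langle|\psi''|\rangle=o(\langle\psi'^2\rangle)$. Hence $\langle\psi'^2\rangle\sim\Psi'^2$ and $\Psi''=o(\Psi'^2)$. ∎

**Proof of Theorem 2.** (a) Karamata's theorem gives (iii), so $\Sigma<\infty$. Local uniformity of regular variation and the Gaussian tail bound give $U_\Sigma\sim f_0$. Karamata's theorem then gives (1.2).

In cases (b) and (c) the second moment of $f_0$ is finite, so $\Sigma<\infty$ by Lemma 6. By Section 2.3, both (iii) and (1.2) follow once $U_\Sigma\in\mathcal V$. In case (c) this is Lemma 9.

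In case (b), let $\langle\cdot\rangle$ refer to the probability density proportional to $G_\Sigma(z-\xi)f_0(\xi)$. For $\Psi=-\log U_\Sigma$,
$$\Psi'=\frac{\langle z-\xi\rangle}{2\Sigma},\qquad\Psi''=\frac1{2\Sigma}-\frac{\operatorname{Var}\xi}{4\Sigma^2}.\tag{6.1}$$
For $0\le\alpha<\alpha'$ the hypothesis gives
$$z^{-2}\log\int_{\alpha z}^{\alpha'z}f_0\to-\ell\alpha^2,$$
with the convention $\infty\cdot0=0$. The function $\ell\alpha^2+(1-\alpha)^2/4\Sigma$ on $[0,\infty)$ has the unique minimizer $\alpha_*=(1+4\ell\Sigma)^{-1}<1$. Its minimum is at most $1/(4\Sigma)$.

The region $\xi\ge3z$ is negligible, even with the weight $\xi^2$, since there $\xi^2G_\Sigma(z-\xi)\le Cz^2e^{-z^2/\Sigma}$ for large $z$. Covering $0\le\xi/z\le3$ by finitely many short intervals, we conclude that $\langle(\xi/z-\alpha_*)^2\rangle\to0$. By (6.1), $\Psi'\sim(1-\alpha_*)z/2\Sigma$ and $\Psi''=o(z^2)$. So $U_\Sigma\in\mathcal V$. ∎

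**Proof of Theorem 4.** Let $\psi(x)=x^2(3+2\sin\log x)$ for $x>0$, and $\psi=0$ for $x\le0$. On $(0,\infty)$ we have $x\le\psi'\le11x$, $\psi''$ is bounded, and
$$\min\psi''=6-\sqrt{40}\in(-\tfrac12,-\tfrac14).$$
Take $f_0=\epsilon\psi'e^{-\psi}$, with $\epsilon$ so small that $\int x^2f_0\le1/4$. Then $W_0=\epsilon e^{-\psi}$.

If $\beta\ge4(2K+1)^3$, Lemma 6 gives $\Sigma\le1/2$. Lemma 9, applied to $W_0$, gives $W_\Sigma\in\mathcal V$. So $F(\cdot,t)\to F_0$.

Now let $\beta\le1/4$, so that $2\le\Sigma<\infty$. Since $W_0$ is not regularly varying, it suffices by Theorem 1 to show that $W_\Sigma$ is not of Gumbel type. Put
$$I_z(\xi)=\psi(\xi)+\frac{(z-\xi)^2}{4\Sigma},\qquad\lambda_j=e^{2\pi j}.$$
As $\psi(\lambda_j\xi)=\lambda_j^2\psi(\xi)$,
$$W_\Sigma(\lambda_jz)=c\lambda_j\int_{\mathbb R}e^{-\lambda_j^2I_z(\xi)}\,d\xi .$$

The function $\psi+\xi^2/4\Sigma$ is superlinear and not convex, so it has a supporting line with two contact points. Hence some $I_{z_0}$ has at least two minimizers. For $z\le0$ the only minimizer is $\xi=z$, so $z_0>0$. The sign of $I_{z_0}'$ shows that all its minimizers lie in $(0,z_0)$. By analyticity there is a non-minimizer $\xi_*$ between two of them.

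Let $\nu_{j,z}$ be the probability measure with density proportional to $e^{-\lambda_j^2I_z}$. The difference $I_z-I_{z_0}$ is affine with slope $(z_0-z)/2\Sigma$. So the minimizers of $I_z$ lie to the right of $\xi_*$ for $z>z_0$, and to the left for $z<z_0$. By Laplace's method and continuity in $z$, there are $z_j\to z_0$ with $\nu_{j,z_j}(\xi>\xi_*)=1/2$.

Along a subsequence, $\nu_{j,z_j}$ converges, with all exponential moments, to a probability measure $\nu$ on the minimizers of $I_{z_0}$. It has mass $1/2$ on each side of $\xi_*$. With $Z_j=\lambda_jz_j$,
$$\frac{W_\Sigma(Z_j+y/\lambda_j)}{W_\Sigma(Z_j)}\to\Lambda(y):=\int e^{-y(z_0-\xi)/2\Sigma}\,d\nu(\xi).$$
Here $0<\Lambda(1)<1$. Also $\Lambda(2)>\Lambda(1)^2$, because $\nu$ is not a point mass.

If $W_\Sigma$ were of Gumbel type, monotonicity would force $1/(\lambda_j\rho(Z_j))\to-\log\Lambda(1)$. This would give $\Lambda(2)=\Lambda(1)^2$, a contradiction. ∎

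## 7. Proof of Theorem 3

**(a)** By Theorem 2, (ii) holds with $\gamma=0$. Let $x_*$ be the right end of the support of $f_0$. Then $H_0>0$ exactly on $(-\infty,x_*)$, and $H_0$ has linear growth. So the probability density proportional to $G_\Sigma(z-\xi)H_0(\xi)$ concentrates at $x_*$ as $z\to\infty$, and its variance tends to zero. By the computation in (6.1), the increasing function $Q=-2\log H_\Sigma$ satisfies
$$Q''\to\frac1\Sigma,\qquad\lambda:=Q'(z)\sim\frac z\Sigma,\qquad Q\sim\frac{z^2}{2\Sigma}.$$

We have $m=t^{o(1)}$, while $1/n$ and $(\Sigma-\sigma)/M$ are both $t^{-1/2+o(1)}$. So (2.9), (4.2) and (5.1) give
$$T''(z)=\beta e^{Q(z)}(1+O(z^{-3})).$$
Write
$$T'(z)=1+\int_0^zT''(z-s)\,ds,\qquad T(z)=z+\int_0^zsT''(z-s)\,ds.$$
The range $s\ge z^{-1/2}$ contributes $O(z^2e^{Q(z)-c\sqrt z})$. Uniformly for $0\le s\le z^{-1/2}$,
$$e^{Q(z-s)}=e^{Q(z)-\lambda s}\Big(1+\frac{1+o(1)}{2\Sigma}s^2\Big).$$
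Integration yields
$$T'=\frac{\beta e^Q}{\lambda}\Big(1+\frac{1+o(1)}{\Sigma\lambda^2}\Big),\qquad T=\frac{\beta e^Q}{\lambda^2}\Big(1+\frac{3+o(1)}{\Sigma\lambda^2}\Big).$$
Since $\Sigma\lambda^2\sim2Q\sim2\log T$, (5.1) gives
$$ta=1+\frac{1+o(1)}{2\log t}.$$
The claim follows from $n^2=\beta/a-1$.

**(b)** By Theorem 2, (ii) holds, and so $\Sigma<\infty$. Put $q=1/\gamma>2$ and $\zeta=z+x_0$. Then $H_0(z)=c_1\zeta^{2-\theta}(1+O(\zeta^{-\varepsilon}))$, and $2(\theta-2)=q-2$. Taylor expansion under the Gaussian convolution gives, uniformly for $0<s\le\Sigma$,
$$H_s(z)=c_1\zeta^{2-\theta}\Big(1+\frac{s\,q(q-2)}{4\zeta^2}+O(\zeta^{-\varepsilon}+\zeta^{-4})\Big).$$
By Lemma 8, $M=H_\sigma(m)+(\mu+o(1))b$. So (5.1) gives, at $z=m(t)$,
$$T''(z)=c_2\zeta^{q-2}(1-2\Delta),\qquad \Delta=\frac{\Sigma q(q-2)+o(1)}{4\zeta^2}+\frac{\mu+o(1)}n+O(\zeta^{-\varepsilon}).$$
In particular $t\sim c_3\zeta^q$ and $n\sim c_4\zeta^{q/2}$, so $m\sim ct^\gamma$. Thus $\Delta=O(\zeta^{-j})$, where
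$$j=\min\{\varepsilon,2,q/2\}<q-1.$$

Integrate twice. The constants of integration have relative size $O(\zeta^{1-q})=o(\zeta^{-j})$. We get $TT''/T'^2=(1-\gamma)(1+O(\zeta^{-j}))$, which is the asserted rate.

If $\Delta\sim A\zeta^{-j}$, the same integration gives
$$\frac{TT''}{T'^2}=(1-\gamma)\big(1-(2R_j+o(1))\Delta\big),$$
where
$$R_j=1+\frac{q(q-1)}{(q-j)(q-1-j)}-\frac{2(q-1)}{q-1-j}=\frac{j(j-1)}{(q-j)(q-1-j)}.$$
Hence $n=N_\gamma\sqrt t\,\big(1+(R_j+o(1))\Delta\big)$.

If $\gamma<1/4$ and $\varepsilon>2$, then $j=2$ and $A=\Sigma q(q-2)/4$. So $AR_2=\Sigma/(2(1-3\gamma))$, which is (1.3).

If $\gamma>1/4$ and $\varepsilon>q/2$, then $j=q/2$, $\Delta\sim\mu/n$ and $R_{q/2}=1$. This is (1.4). ∎
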